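\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\WL}{\textsf{WL}}
\newcommand{\FT}{\textsf{FTWL}}
\newcommand{\HF}{\textsf{HFMA}}

\begin{document}

\title{Elementary proofs of the smallest eigenvalue formulae\\
for Wishart-Laguerre ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scaled smallest eigenvalue of a large real or complex Wishart matrix has two
descriptions, one by hypergeometric functions of matrix argument and one by
Pfaffians or determinants of Bessel functions. Akemann and Vivo showed that they
agree, starting from a multiple integral representation that belongs to the theory
of generalized Selberg integrals. We prove their equivalence, for both the gap
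probability and the density and with all constants, directly from the series that
defines the hypergeometric function. In the real case the series sums to a Toeplitz
Pfaffian, and one triangular change of basis turns this into the required Pfaffian.
No multiple integral appears. We also rederive their fixed-trace densities at finite
matrix size, without using Edelman's recursion.
\end{abstract}

\tableofcontents

\section{Introduction}

The Wishart-Laguerre (\WL) ensemble consists of the matrices
$\mathcal X^\dagger\mathcal X$, where $\mathcal X$ is an $M\times N$ Gaussian matrix
with real ($\beta=1$) or complex ($\beta=2$) entries and $\nu=M-N\ge0$. Its smallest
eigenvalue governs the condition number of $\mathcal X$ and models the lowest Dirac
eigenvalue in gauge theories; see \cite{FRS} for a recent survey. Dividing by the
trace gives the fixed-trace (\FT) ensemble, which describes the Schmidt eigenvalues
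of a random bipartite pure state.

Akemann and Vivo \cite{AV} obtained two general results on this eigenvalue.
\begin{enumerate}
\item At finite $N$ and $\beta=1$, they expressed the \FT\ density for every $\nu$
through the coefficients of the polynomials in Edelman's formula \cite{Ed91} for the
\WL\ density.
\item For $N\to\infty$ at fixed $\nu$, they proved that the expressions in terms of
hypergeometric functions of matrix argument (\HF) from \cite{Fo94,CLZ} equal
determinants ($\beta=2$) or Pfaffians ($\beta=1$, $\nu$ odd) of Bessel functions, of
the kind found in \cite{FH,NF}.
\end{enumerate}
We regard the second result as the main theorem, and our aim is an elementary proof
of it. The first is given a short independent treatment.

The earlier work closest to ours is the following.
\begin{itemize}
\item The equivalence proof in \cite{AV} quotes Forrester's representation
\cite{Fo94} of the \HF\ as an integral over a torus. It evaluates that integral with
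a confluent Vandermonde determinant and the Andr\'eief and de Bruijn identities, a
route also indicated in \cite{Fo00}. The depth of the proof lies in the quoted
representation. This rests on Selberg integrals with Jack polynomial insertions
\cite{Ka}, or alternatively on the orthogonality and the norm formula for Jack
polynomials on the torus \cite[VI.10]{Mac}.
\item Sums over partitions of bounded length are classical in combinatorics. Gessel
\cite{Ge} wrote them as Toeplitz determinants, and our proof for $\beta=2$ is his
argument. Their Toeplitz Pfaffian versions, and the idea of splitting these into
even and odd parts, are due to Gordon \cite{Go} and were developed in \cite{Ste,BR}.
\item The $\beta=1$ gap probability is also an average over the symplectic group
\cite{FW}. Borodin and Forrester \cite{BF} derived this from the \HF\ by means of
zonal polynomial averages. We borrow their identification of the series coefficients
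with hook products.
\end{itemize}
The combinatorial method does not by itself give the Pfaffians of \cite{AV}. It
produces Bessel functions whose order depends on the difference of the row and column
indices, while in \cite{AV} the order depends on their sum. Our contribution is a
triangular substitution, eq.~(\ref{T}), that connects the two for both the gap
probability and the density. It is verified by one integration by parts in one
variable, and we are not aware of an earlier use of it. The only fact about Jack
polynomials that we need is their value at the identity matrix, which serves to write
down the coefficients of the series.

Section~\ref{setting} fixes the notation. Section~\ref{finite} deals with finite $N$,
first for odd and then for even $\nu$. Section~\ref{equiv} does not depend on it. It
states the equivalence in subsections~\ref{hfma} and \ref{bessel} and proves it in
subsections~\ref{two} and \ref{one}. The coefficients of the \HF\ are written out in
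Appendix~\ref{app}.

\section{The \WL\ and \FT\ ensembles}\label{setting}

Put $d=\beta NM/2$. The joint density of the \WL\ eigenvalues is proportional to
\begin{equation}\label{jpdf}
e^{-\frac\beta2\sum_i\lambda_i}\prod_{i=1}^N\lambda_i^{\frac\beta2(\nu+1)-1}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta,\qquad \lambda_i>0 .
\end{equation}
In the \FT\ ensemble the exponential is replaced by $\delta(\sum_i\lambda_i-1)$. We
write $p^{(\mathrm{WL})}_{N,\nu}$ and $p^{(\mathrm{FT})}_{N,\nu}$ for the densities of
the smallest eigenvalue. The second is supported on $[0,1/N]$.

Apart from the exponential, (\ref{jpdf}) is homogeneous of degree $d-N$. Hence the
trace $S$ has density proportional to $S^{d-1}e^{-\beta S/2}$, and the ratios
$\lambda_i/S$ are independent of $S$ and follow the \FT\ law. In particular
\begin{equation}\label{mom}
\E^{(\mathrm{WL})}\lambda_{\min}^\ell=\Big(\frac2\beta\Big)^{\ell}\,
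\frac{\Gamma(d+\ell)}{\Gamma(d)}\;\E^{(\mathrm{FT})}\lambda_{\min}^\ell,
\qquad \ell=0,1,2,\dots
\end{equation}

\section{The \FT\ density at finite $N,M$ for $\beta=1$}\label{finite}

Let $\beta=1$ and $N\ge2$, and put $n=N-1$. For $0<b<d$ and $c\ge N$ consider the
replacement
\begin{equation}\label{rule}
x^{b-1}e^{-cx/2}\ \longmapsto\
\frac{2^b\,\Gamma(d)}{\Gamma(d-b)}\,x^{b-1}(1-cx)^{d-b-1}\,\mathbf 1_{x<1/c}.
\end{equation}
The $\ell$th moment of the left side is $\Gamma(b+\ell)(2/c)^{b+\ell}$. By the beta
integral, this is $2^\ell\Gamma(d+\ell)/\Gamma(d)$ times the $\ell$th moment of the
right side, as in (\ref{mom}). An integrable function on $[0,1/N]$ is determined by
its moments. Thus, if $p^{(\mathrm{WL})}_{N,\nu}$ is a finite sum of such terms, each
possibly integrated against a finite signed measure in $c$, then (\ref{rule}) turns
it into $p^{(\mathrm{FT})}_{N,\nu}$. This is the Laplace relation of \cite{Ed92,AV},
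expressed through moments.

To bring $p^{(\mathrm{WL})}_{N,\nu}$ into this form, fix one eigenvalue at $x$ in
(\ref{jpdf}) and shift the others by $x$. This standard step (see e.g.\ \cite{WAGKW})
gives
\begin{equation}\label{shift}
p^{(\mathrm{WL})}_{N,\nu}(x)\ \propto\ x^{(\nu-1)/2}e^{-Nx/2}\;
\E\det(x+W)^{(\nu-1)/2},
\end{equation}
where $W=Y^TY$ and $Y$ is a real standard Gaussian matrix of size $(N+2)\times n$.

The answers for both parities will be written in terms of
\begin{equation}\label{G}
G_{k,\gamma}(x)=\frac{2^b\,\Gamma(d)}{\Gamma(d-b+\gamma)}\,
x^{b-\gamma-1}(1-Nx)^{d-b+\gamma-1}\,
{}_2F_1\Big(\gamma,\frac N2+1;d-b+\gamma;N-\frac1x\Big),
\end{equation}
where $b=k+(\nu+1)/2$ and $0<x<1/N$. Only $0\le k\le n\nu/2$ will occur, so that
$0<b\le(N\nu+1)/2<d$.

\subsection{Odd $\nu$}

The average in (\ref{shift}) is a polynomial of degree $n(\nu-1)/2$. Applying
(\ref{rule}) with $c=N$, we obtain
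\begin{equation}\label{odd}
p^{(\mathrm{WL})}_{N,\nu}(x)=x^{(\nu-1)/2}e^{-Nx/2}\sum_{k=0}^{n(\nu-1)/2}q_kx^k,
\qquad
p^{(\mathrm{FT})}_{N,\nu}(x)=\sum_{k=0}^{n(\nu-1)/2}q_k\,G_{k,0}(x),
\end{equation}
with the same coefficients $q_k$ in both sums. The factor ${}_2F_1$ in $G_{k,0}$
equals $1$.

\subsection{Even $\nu$}

We remove the square root by the Gaussian integral
$\det(x+W)^{-1/2}\propto\int_{\mathbb R^n}e^{-v^T(x+W)v/2}dv$, a familiar device (see
e.g.\ \cite{FN}). Since the law of $W$ is rotation invariant, we may take
$v=(\sqrt\tau,0,\dots,0)$, with radial measure $\tau^{n/2-1}d\tau$. The factor
$e^{-\tau W_{11}/2}$ is absorbed by dividing the first column of $Y$ by
$\sqrt{1+\tau}$, which has Jacobian $(1+\tau)^{-N/2-1}$. It also divides by $1+\tau$
those principal minors of $W$ that contain the index $1$. Hence $\det(x+W)$ becomes
$\chi_0(x)+\chi_1(x)/(1+\tau)$, with polynomials of degrees at most $n$ and $n-1$.
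Expanding the power $\nu/2$ of this expression gives
\begin{equation}
\E\det(x+W)^{(\nu-1)/2}=\sum_{j=0}^{\nu/2}\rho_j(x)u_j(x),\qquad
u_j(x)=\frac1{\Gamma(n/2)}\int_0^\infty
\frac{\tau^{n/2-1}e^{-x\tau/2}}{(1+\tau)^{N/2+1+j}}\,d\tau,
\end{equation}
where $\rho_j$ is a polynomial of degree at most $n\nu/2-j$.

Here $u_0$ is the Tricomi function $\mathrm U(\frac{N-1}2,-\frac12,\frac x2)$, and
$u_{-1}=u_0-2u_0'$. Integrating the $\tau$-derivative of
$\tau^{n/2}(1+\tau)^{-N/2-1-j}e^{-x\tau/2}$ shows that
\[
(N+2+2j)\,u_{j+1}=(2j+3-x)\,u_j+x\,u_{j-1}.
\]
So for $j\ge0$ the function $u_j$ is a combination of $u_0$ and $u_0'$ with polynomial
coefficients of degree at most $j$. We have recovered Edelman's form,
\begin{equation}\label{evenWL}
p^{(\mathrm{WL})}_{N,\nu}(x)=x^{(\nu-1)/2}e^{-Nx/2}
\sum_{k=0}^{n\nu/2}x^k\big[f_k\,u_0(x)+g_k\,u_0'(x)\big].
\end{equation}
The weights $\tau^{\gamma-1}(1+\tau)^{-N/2-1}$ in $u_0$ and $u_0'$, where
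$\gamma=(N\mp1)/2$, are integrable. We may therefore apply (\ref{rule}) under the
integral, with $c=N+\tau$. Setting $\tau=(1/x-N)s$ leaves Euler's integral for
${}_2F_1$, and
\begin{equation}\label{even}
p^{(\mathrm{FT})}_{N,\nu}(x)=\sum_{k=0}^{n\nu/2}
\Big[f_k\,G_{k,(N-1)/2}(x)-\frac{N-1}4\,g_k\,G_{k,(N+1)/2}(x)\Big].
\end{equation}

Eqs.~(\ref{odd}) and (\ref{even}) are the two general formulae of
\cite[section~3]{AV}. We have absorbed Edelman's prefactors into the coefficients,
and the ratio of normalization constants used there equals $2^d\Gamma(d)$. The step
from (\ref{evenWL}) to (\ref{even}) is valid for any coefficients that satisfy
(\ref{evenWL}), in particular for those produced by the recursion of \cite{Ed91}.

\section{Equivalence of the two descriptions at large $N,M$}\label{equiv}

\subsection{The \HF\ expressions}\label{hfma}

Suppose that $m=\frac\beta2(\nu+1)-1$ is a non-negative integer. Thus $\nu=m$ for
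$\beta=2$, and $\nu=2m+1$ for $\beta=1$. For $y>0$ define
\begin{align}
Q^{(\beta)}_\nu(y)&=e^{-\beta y/8}\,
{}_0F_1^{(\beta/2)}\Big(-;\frac{2m}\beta;\frac y4\,\mathbb I_m\Big),\label{Q}\\
P^{(\beta)}_\nu(y)&=
\frac{(\beta/2)^{2m+1}\,\Gamma(1+\beta/2)}{4^{m+1}\,m!\,\Gamma(m+1+\beta/2)}\;
y^me^{-\beta y/8}\,
{}_0F_1^{(\beta/2)}\Big(-;\frac{2m}\beta+2;\frac y4\,\mathbb I_m\Big).\label{P}
\end{align}
By \cite{Fo94,CLZ}, these are the limiting gap probability and density of
$4N\lambda_{\min}$ in the \WL\ ensemble and of $4N^3\lambda_{\min}$ in the \FT\
ensemble. As in \cite{AV}, eqs.~(\ref{Q}) and (\ref{P}) are the starting point. Their
probabilistic meaning is not used in the proof.

\subsection{The Bessel expressions}\label{bessel}

The equivalence theorem of \cite{AV} states that, for every $m$ and all $y>0$,
\begin{align}
Q^{(2)}_m(y)&=e^{-y/4}\det\big[\I_{j-k}(\sqrt y)\big],&
P^{(2)}_m(y)&=\tfrac14e^{-y/4}\det\big[\I_{j-k+2}(\sqrt y)\big],\label{thm2}\\
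Q^{(1)}_{2m+1}(y)&=2^my^{-m/2}e^{-y/8}\,\Pi_1,&
P^{(1)}_{2m+1}(y)&=2^{m-3}y^{-m/2}e^{-y/8}\,\Pi_3.\label{thm1}
\end{align}
The determinants have size $m$, and\footnote{We use the usual sign of the Pfaffian,
with $j$ labelling rows. The proof shows that $\Pi_1,\Pi_3>0$, so this agrees with the
convention $\Pf=\sqrt{\det}$ of \cite{AV}. The constant
$\sqrt\pi\,(2m+1)!!/(16\,\Gamma(m+3/2))$ given there equals $2^{m-3}$.}
\begin{equation}
\Pi_a=\Pf\big[(k-j)\,\I_{j+k+a}(\sqrt y)\big]_{j,k=-m+\frac12,\dots,m-\frac12}.
\end{equation}

The case $m=0$ is trivial, so let $m\ge1$. Put $y=4t^2$ with $t>0$, write
$\I_n=\I_n(2t)$, and set $h_n=t^n/n!$, with $h_n=0$ for $n<0$. The power series of the
Bessel function reads
\begin{equation}\label{I}
\I_n=\sum_{l\in\mathbb Z}h_lh_{l+n},\qquad n\in\mathbb Z.
\end{equation}
For a set $L$ of $r$ non-negative integers, always listed in increasing order, let
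$\Delta(L)$ be the product of its positive differences and put
\begin{equation}\label{w}
w(L)=t^{-r(r-1)/2}\,\Delta(L)\prod_{l\in L}\frac{t^l}{l!}
=\det\big[h_{l-j}\big]_{j=0,\dots,r-1;\ l\in L}.
\end{equation}
The second equality is Vandermonde's determinant, because
$h_{l-j}=t^{-j}h_l\,l(l-1)\cdots(l-j+1)$. Written out term by term
(Appendix~\ref{app}), the definitions (\ref{Q}) and (\ref{P}) are
\begin{align}
e^{y/4}Q^{(2)}_m&=\sum_Lw(L)^2,&
4e^{y/4}P^{(2)}_m&=\sum_L\frac{t^{2m}\,w(L)^2}{\prod_{l\in L}(l+1)(l+2)},
\label{ser2}\\
e^{y/8}Q^{(1)}_{2m+1}&={\sum_L}'w(L),&
8e^{y/8}P^{(1)}_{2m+1}&={\sum_L}'\frac{t^{2m}\,w(L)}{\prod_{l\in L}(l+2)}.
\label{ser1}
\end{align}
An unprimed sum runs over sets of $m$ elements. A primed sum runs over unions of $m$
disjoint pairs $\{l,l+1\}$. All sums in this section converge absolutely, since $h_n$
decays factorially.

\subsection{Proof for $\beta=2$}\label{two}

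By the product in (\ref{w}), the two sums in (\ref{ser2}) are $\sum_Lw(L)w(L+a)$ with
$a=0$ and $a=2$. By the determinant in (\ref{w}), the Cauchy--Binet formula and
(\ref{I}),
\[
\sum_Lw(L)\,w(L+a)=\det\Big[\sum_{l\ge0}h_{l-j}h_{l+a-k}\Big]_{j,k=0,\dots,m-1}
=\det\big[\I_{j-k+a}\big].
\]
This proves (\ref{thm2}).

\subsection{Proof for $\beta=1$}\label{one}

For a Laurent polynomial $F(z)$, let $F^*(z)=F(1/z)$ and let $\av F$ be the constant
term of $F(z)e^{t(z+1/z)}$. Then $\av{F^*}=\av F$ and $\av{z^n}=\I_n$. With
$\vartheta=z\,d/dz$ and $\sigma=z-1/z$, define two antisymmetric bilinear forms,
\begin{equation}\label{AB}
A(F,G)=\av{F\,\vartheta G-G\,\vartheta F},\qquad B(F,G)=\av{\sigma FG^*}.
\end{equation}
Since $A(z^j,z^k)=(k-j)\I_{j+k}$, the Pfaffian of $A$ on $z^{1-m},\dots,z^m$ is
$\Pi_1$, and its Pfaffian on $z^{2-m},\dots,z^{m+1}$ is $\Pi_3$. We show that the
series (\ref{ser1}) are Pfaffians of $B$, and then transform one form into the other.

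\paragraph{Summing the series.}
Let $\hat F(n)$ be the coefficient of $z^n$ in $F(z)e^{tz}$. Splitting the exponential
as $e^{tz}e^{t/z}$ gives
\[
B(F,G)=\sum_n\big(\hat F(n)\hat G(n+1)-\hat F(n+1)\hat G(n)\big).
\]
It follows that
\begin{equation}\label{CB}
[F_1,\dots,F_{2m}]:=\Pf\big[B(F_j,F_k)\big]
={\sum_{L\subset\mathbb Z}}'\det\big[\hat F_j(n)\big]_{j=1,\dots,2m;\ n\in L}.
\end{equation}
Indeed, with $v_n=\sum_j\hat F_j(n)e_j$, both sides are the coefficient of
$e_1\wedge\dots\wedge e_{2m}$ in $(\sum_nv_n\wedge v_{n+1})^m/m!$. In particular the
bracket is multilinear and alternating. We need two of its values,
\[
D=[1,z,\dots,z^{2m-1}],\qquad E=[1,z^2,z^3,\dots,z^{2m}].
\]
As $B(z^j,z^k)$ is an odd function of $k-j$, a bracket of monomials is unchanged by a
common shift of the exponents. It is also unchanged if the exponents are negated and
their order is reversed, since each operation contributes $(-1)^m$.

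For $F=z^j$ we have $\hat F(n)=h_{n-j}$. So (\ref{w}), (\ref{ser1}) and (\ref{CB})
give
\begin{equation}\label{QD}
e^{y/8}Q^{(1)}_{2m+1}=D.
\end{equation}
For the density take $F_1=z-1/t$ and $F_j=z^j$ for $2\le j\le2m$. Then $\hat F_j(n)=0$
for $n<0$, and for $n\ge0$
\[
\hat F_j(n)=t^{n-j}\,\frac{n-1}{n!}\times
\big(\text{a monic polynomial in $n$ of degree $j-1$}\big).
\]
The column $n=1$ vanishes, which excludes the pairs $\{0,1\}$ and $\{1,2\}$. Only sets
of the form $L+2$ with $L$ non-negative remain in (\ref{CB}). The corresponding
Vandermonde determinant is
\[
t^{-m(2m+1)}\Delta(L)\prod_{l\in L}\frac{(l+1)\,t^{l+2}}{(l+2)!}
=\frac{t^{2m}\,w(L)}{\prod_{l\in L}(l+2)} .
\]
Comparing with (\ref{ser1}), we find
\begin{equation}\label{PD}
8e^{y/8}P^{(1)}_{2m+1}=[z-1/t,z^2,\dots,z^{2m}]=D-E/t.
\end{equation}

\paragraph{The change of basis.}
Define the linear map
\begin{equation}\label{T}
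TF=F+\frac{\vartheta(F+F^*)}{t\sigma},\qquad\text{so that}\qquad
Tz^j=z^j+\frac{|j|}t\big(z^{|j|-1}+z^{|j|-3}+\dots+z^{1-|j|}\big).
\end{equation}
We claim that
\begin{equation}\label{key}
A(F,G)=t\,B(TF,TG).
\end{equation}
Call $F$ even if $F^*=F$ and odd if $F^*=-F$. The map $T$ fixes odd polynomials and
sends even ones to even ones. If $F$ and $G$ have the same parity, both sides of
(\ref{key}) are averages of odd polynomials, and so vanish. By antisymmetry it remains
to take $F$ even and $G$ odd. The constant term of $\vartheta(FGe^{t(z+1/z)})$ is zero,
so $\av{\vartheta(FG)}=-t\av{\sigma FG}$. Therefore
\[
A(F,G)=\av{\vartheta(FG)-2G\,\vartheta F}=-\av{(t\sigma F+2\vartheta F)\,G}
=t\av{\sigma\,(TF)\,G^*},
\]
which is (\ref{key}).

\paragraph{Comparing the Pfaffians.}
By (\ref{T}), the map $T$ preserves the span of $z^{1-m},\dots,z^m$. It is
unitriangular there when the monomials are ordered by $|j|$. Hence
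\begin{equation}\label{Pi1}
\Pi_1=t^m[Tz^{1-m},\dots,Tz^m]=t^mD.
\end{equation}
In the same way $T$ is unitriangular on the span of the list
$R=(z^{2-m},\dots,z^{m-1})$, which is empty if $m=1$. Reducing $Tz^m$ and $Tz^{m+1}$
modulo this span gives
\[
\Pi_3=t^m\Big[R,\ z^m+\frac mt\,z^{1-m},\ z^{m+1}+\frac{m+1}t\,(z^m+z^{-m})\Big].
\]
Abbreviate $(j,k)=[R,z^j,z^k]$. The list $R$ has even length, so it can be moved past
$z^j$ or $z^k$ without a sign. The shift and reflection symmetries then give
\[
(m,m+1)=(1-m,m)=(-m,1-m)=D,\qquad (-m,m)=(1-m,m+1)=E.
\]
Expanding the last two entries, we obtain
\begin{equation}\label{Pi3}
t^{-m}\,\Pi_3=D-\frac{m+1}t\,E+\frac mt\,E+\frac{m(m+1)}{t^2}\,(D-D)=D-E/t.
\end{equation}
Since $t^{-m}=2^my^{-m/2}$, eqs.~(\ref{QD}) and (\ref{Pi1}) give the first identity in
(\ref{thm1}), and eqs.~(\ref{PD}) and (\ref{Pi3}) give the second. This completes the
proof.

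\section{Conclusions}

The equivalence between the \HF\ and the Bessel expressions needs neither Selberg
integrals nor the orthogonality of Jack polynomials. Once the series is written out,
it follows from Vandermonde's determinant, the Cauchy--Binet expansion and, for
$\beta=1$, the substitution (\ref{T}). The finite-$N$ formulae follow from a shift of
the eigenvalues, one Gaussian integral and a comparison of moments.

The proof also shows directly that the two Pfaffian formulae satisfy $P=-dQ/dy$, a
check that \cite{AV} describes as far from easy. For $F$ independent of $t$ we have
$\partial_t\hat F=\widehat{zF}$. Hence $dD/dt=[1,\dots,z^{2m-2},z^{2m}]=E$, as all other
terms have a repeated entry. With $y=4t^2$ this gives
$-\frac d{dy}\big(e^{-t^2/2}D\big)=\frac18e^{-t^2/2}(D-E/t)$.

Our argument is specific to $\beta=1,2$. The integral representation of \cite{Fo94}
applies to other values of the Jack parameter as well, and we do not replace it there.

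\appendix
\section{The coefficients of the \HF}\label{app}

By definition,
\[
{}_0F_1^{(\alpha)}(-;c;t^2\mathbb I_m)=\sum_\kappa
\frac{t^{2|\kappa|}}{(c)_\kappa}\,\frac{C^{(\alpha)}_\kappa(\mathbb I_m)}{|\kappa|!},
\qquad
(c)_\kappa=\prod_{i=1}^m\frac{\Gamma(c-(i-1)/\alpha+\kappa_i)}{\Gamma(c-(i-1)/\alpha)},
\]
where $\kappa$ runs over partitions with at most $m$ parts. The Jack polynomial takes
the standard value (\cite{Sta}; see \cite[section~2]{BF} for this normalization)
\begin{equation}\label{jack}
\frac{C^{(\alpha)}_\kappa(\mathbb I_m)}{|\kappa|!}=
\frac{(m/\alpha)_\kappa}
{\prod_{s\in\kappa}\big(a_s+1+b_s/\alpha\big)\big(a_s+(b_s+1)/\alpha\big)} .
\end{equation}
Here $a_s$ and $b_s$ count the cells to the right of and below the cell $s$. We also
use the elementary formula \cite[I.1, Example~1]{Mac} for the hook product
$H_\mu=\prod_{s\in\mu}(a_s+b_s+1)$ of a partition $\mu$ with at most $r$ parts:
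\begin{equation}\label{hook}
H_\mu=\frac{\prod_{l\in L}l!}{\Delta(L)},\qquad L=\{\mu_i+r-i:1\le i\le r\}.
\end{equation}
In the notation (\ref{w}), this says that $t^{|\mu|}/H_\mu=w(L)$.

For $\alpha=1$ the denominator of (\ref{jack}) is $H_\kappa^2$. Take $\mu=\kappa$ and
$r=m$. The term indexed by $\kappa$ is then $w(L)^2(m)_\kappa/(c)_\kappa$, and
\[
\frac{(m)_\kappa}{(m+2)_\kappa}=\frac{m!\,(m+1)!}{\prod_{l\in L}(l+1)(l+2)} .
\]
The constant in (\ref{P}) times $y^m$ equals $t^{2m}/(4\,m!\,(m+1)!)$. This gives
(\ref{ser2}).

For $\alpha=1/2$ the two factors in (\ref{jack}) are $a_s+2b_s+1$ and $a_s+2b_s+2$.
They are the hook lengths of the two copies of $s$ in
$\mu=(\kappa_1,\kappa_1,\dots,\kappa_m,\kappa_m)$, so the denominator is $H_\mu$, as
noted in \cite{BF}. With $r=2m$, the set $L$ is the union of the pairs $\{l_i,l_i+1\}$,
where $l_i=\kappa_i+2(m-i)$. Every union of $m$ disjoint pairs of consecutive
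non-negative integers arises exactly once. The term indexed by $\kappa$ is
$w(L)(2m)_\kappa/(c)_\kappa$, and
\[
\frac{(2m)_\kappa}{(2m+2)_\kappa}
=\prod_{i=1}^m\frac{(2m-2i+2)(2m-2i+3)}{(l_i+2)(l_i+3)}
=\frac{(2m+1)!}{\prod_{l\in L}(l+2)} .
\]
The constant in (\ref{P}) times $y^m$ equals $t^{2m}/(8\,(2m+1)!)$. This gives
(\ref{ser1}).

\end{document}
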